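# Maximally nonassociative quasigroups exist for every order greater than 158

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drápal and Wanless constructed maximally nonassociative quasigroups of all orders $n\ge 9$, apart from twelve sporadic values and two infinite families. We eliminate both infinite families beyond order 158. This leaves 25 undecided orders.

## 1. Introduction

A triple $(X,Y,Z)$ in a quasigroup is *associative* if $(XY)Z=X(YZ)$, and *trivial* if $X=Y=Z$. A finite quasigroup is *maximally nonassociative* (an *MNQ*) if all its associative triples are trivial. Every MNQ is idempotent. Let $\mathcal M$ be the set of orders of MNQs, so $1\in\mathcal M$.

Grošek and Horák [4] conjectured that $\mathcal M=\{1\}$. Drápal and Valent [2] found an example of order 9. There are none of orders $2,\dots,8$ or $10$ (see [5, §1]). Infinite families were constructed by Drápal and Lisoněk [1] and by Lisoněk [5]. To my knowledge, the best previous result is the following.

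**Theorem A** (Drápal and Wanless [3, Theorem 1.1]). *Every $n\ge9$ lies in $\mathcal M$, with the possible exception of*
$$n\in\{11,12,15,40,42,44,56,66,77,88,90,110\}$$
*and of the orders $2p_1$ and $2p_1p_2$, where $p_1,p_2$ are odd primes with $p_1\le p_2<2p_1$.*

Drápal and Wanless suspected that the orders $2p_1$ and $2p_1p_2$ occur for all large enough primes. We prove this with an explicit bound, and we also settle the orders 66 and 90.

**Theorem 1.** *An MNQ of order $n$ exists for every $n>158$. More precisely, one exists for every $n\ge 9$, $n\neq10$, with the possible exception of the 25 values*
$$\begin{gathered}11,12,14,15,18,22,26,30,34,38,40,42,44,\\ 50,56,58,62,70,74,77,88,98,106,110,158.\end{gathered}$$

We do not decide these 25 orders.

The product constructions in [3] cannot reach the order $2p$. We construct MNQs of order $mq+k$ instead. We start with a product of order $mq$ whose off-diagonal blocks are close to $x+y+\text{constant}$, an idea taken from [3, Theorem 2.3]. We then adjoin $k$ points by the classical method of prolongation along transversals (see [7]). The new work is to choose the transversals and perturb the blocks so that no nontrivial associative triple remains. Apart from the quoted results, no computer calculation is used.

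## 2. Quoted results

Let $F$ be a field of odd order $q$. For $e_1,e_2\in F$, let $Q_{e_1,e_2}$ denote $F$ with the operation
$$x\bullet y=\begin{cases}x+e_1(y-x)&\text{if $y-x$ is a square},\\ x+e_2(y-x)&\text{otherwise.}\end{cases}$$
If this is an MNQ, we call it a *quadratic MNQ*. We call $\alpha\in F\setminus\{0,-1\}$ *admissible* for it if
$$e_1,e_2\notin\{-\alpha,\ 1+1/\alpha\}.$$

Let $\mathcal Q$ consist of the primes $q\ge13$ together with $9,25,27,49,121$. A quadratic MNQ exists for every $q\in\mathcal Q$. See [3, Theorems 4.3 and 4.6] and the remarks following them, and, for $q=27$, see [3, §5] or [5, Lemma 3.3].

We also need the following specific examples.

* By [3, §4], the following are MNQs: $Q_{4,8}$ for $q=17$; $Q_{5,6}$ for $q=19$; and $Q_{t,t^3}$ for $q=25$, where $t^2+t+2=0$.
* By [3, Lemma 4.1], $Q_{e,1-e}$ is an MNQ if $q\equiv1 \pmod 4$, the elements $e$, $e-1$, $e^2+e-1$, $e^2-3e+1$ are nonsquares, and $e^3-e^2+2e-1$ is a square. This gives $Q_{6,8}$ for $q=13$, where the five values are $6,5,2,6,9$. It gives $Q_{11,19}$ for $q=29$, where they are $11,10,15,2,13$.
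* For $q=23$, some $Q_{e,4e}$ is an MNQ [3, Theorem 4.6], and then $(e-1)(4e-1)$ is a square [3, Lemma 1.2]. For $e=-1,\frac12,-\frac14,\frac18$ this product equals $10,11,14,22$, all nonsquares. So $e,4e\notin\{-1,\frac12\}$.
* For $q=9$, some $Q_{e,1-e}$ is an MNQ [3, Theorem 4.3]. Neither parameter is $-1$. Otherwise both would be, and every triple $(x,y,x)$ would be associative.

Thus, for a suitable quadratic MNQ,
$$\alpha=1\text{ is admissible if } q\in\{9,13,17\},\tag{1}$$
$$\alpha=-\tfrac12\text{ is admissible if } q\in\{13,17,19,23,25,29\}.\tag{2}$$

Finally, Rohrbach and Weis [6] proved that for every integer $x\ge118$ there is a prime in the interval $(x,14x/13)$.

## 3. The construction

Fix a quadratic MNQ $(F,\bullet)$ of order $q$ and an admissible $\alpha$. Let $U$ be a field of odd order $m$. Take nonzero $a,b\in U$ with $a+b=1$, and put $u*v=au+bv$. Then $(U,*)$ is an idempotent quasigroup, and
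$$(u*v)*w-u*(v*w)=ab(w-u).\tag{3}$$

For $u\ne v$ choose a quasigroup operation $\circ_{uv}$ on $F$, called a *block*. Let $\circ_{uu}=\bullet$. Then
$$(u,x)(v,y)=(u*v,\ x\circ_{uv}y)\tag{4}$$
defines a quasigroup on $U\times F$. Write $H_u=\{u\}\times F$.

Let $K$ be a set of $k$ new points. We work in one of two settings.

* **Translations:** $V=U$, $\Gamma$ is the group of maps $u\mapsto u+d$, and $B=K$.
* **Dilations:** $V=U\setminus\{0\}$, $\Gamma$ is the group of maps $u\mapsto cu$ with $c\ne0$, and $B=K\cup H_0$. We identify such a map with $c$.

In both settings $\Gamma$ is an abelian group of automorphisms of $(U,*)$ acting regularly on $V$. We assume that $|B|\in\mathcal M$.

Assign distinct pairs $(\sigma_\kappa,s_\kappa)\in(\Gamma\setminus\{\mathrm{id}\})\times F$ to the points $\kappa\in K$. We require that the map $\rho_\kappa\colon u\mapsto u*\sigma_\kappa u$ lies in $\Gamma$, and we put $\lambda_\kappa=\rho_\kappa\sigma_\kappa^{-1}$. We also require that
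$$x\circ_{u,\sigma_\kappa u}y=\tau(x+y)\qquad(u\in V,\ \kappa\in K)\tag{5}$$
for a fixed permutation $\tau$ of $F$. Except in Proposition 4, $\tau$ is the identity. Put
$$R_\kappa(x)=\tau(x+\alpha x+s_\kappa),\qquad L_\kappa(y)=\tau\bigl(y+(y-s_\kappa)/\alpha\bigr).$$

Define a multiplication on $(U\times F)\cup K$ as follows. On $B\times B$ use any MNQ operation on $B$. For $u\in V$, $x\in F$ and $\kappa\in K$, set
$$(u,x)(\sigma_\kappa u,\alpha x+s_\kappa)=\kappa,\qquad (u,x)\kappa=(\rho_\kappa u,R_\kappa(x)),\qquad \kappa(u,x)=(\lambda_\kappa u,L_\kappa(x)).$$
All other products are given by (4).

The cells that now contain $\kappa$ met each row, column and symbol of (4) indexed by $V\times F$ exactly once, because $\alpha\neq0,-1$. These sets of cells are disjoint for different $\kappa$. Their old entries have been moved to the new row and column $\kappa$. In the dilation setting, the subsquare on $H_0$ has also been replaced by one on $B$. The result is therefore a quasigroup of order $mq+k$.

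In the dilation setting, put $\sigma_p=-a/b$, $\rho_p=a$ and $\lambda_p=b$ for $p\in H_0$. Then in both settings, for all $p\in B$ and $u,v\in V$,
$$pH_u=H_{\lambda_pu},\qquad H_up=H_{\rho_pu},\qquad p\in H_uH_v\ \Rightarrow\ v=\sigma_pu.\tag{6}$$
Let $\Sigma,P,\Lambda\subseteq\Gamma$ be the sets of all $\sigma_p$, $\rho_p$, $\lambda_p$, respectively, with $p\in B$. We impose three hypotheses.

* **(H1)** The sets $\Lambda\Lambda\cap\Lambda$, $PP\cap P$, $\Lambda\Sigma\cap\Sigma$ and $P\Sigma\cap\Sigma$ are empty.
* **(H2)** $\rho_\kappa\ne\lambda_{\kappa'}$ for all $\kappa,\kappa'\in K$.
* **(H3)** For $\kappa\in K$, the slope of the affine map $\lambda_\kappa$ is not $b^2$, and the slope of $\rho_\kappa$ is not $a^2$.

Let $(X,Y,Z)$ be an associative triple, and put $W=(XY)Z=X(YZ)$. Its *pattern* is the set of those positions among $X,Y,Z,XY,YZ,W$ that hold elements of $K$. We write $X=(u,x)$, $Y=(v,y)$, $Z=(w,z)$ whenever these elements are not in $K$. If the pattern has one member, then $\sigma,\rho,\lambda,s,L,R$ refer to the corresponding element of $K$.

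**Lemma 2.** *Assume (H1)–(H3). Every nontrivial associative triple has one of the following patterns and satisfies the conditions listed for it.*

| Pattern | Conditions in $U$ | Conditions in $F$ |
|---|---|---|
| $\varnothing$ | $w=u\ne v$ | $(x\circ_{uv}y)\circ_{u*v,u}z=x\circ_{u,v*u}(y\circ_{vu}z)$ |
| $\{X\}$ | dilation setting, $w=0\ne v$ | $L(y)\circ_{\lambda v,0}z=L(y\circ_{v0}z)$ |
| $\{Z\}$ | dilation setting, $u=0\ne v$ | $R(x\circ_{0v}y)=x\circ_{0,\rho v}R(y)$ |
| $\{Y\}$ | $u,w\in V$, $\rho u*w=u*\lambda w$ | |
| $\{W\}$ | $u\in V$, $w=\sigma(u*v)$, $v*w=\sigma u$ | $z-\alpha(x\circ_{uv}y)=(y\circ_{vw}z)-\alpha x$ |
| $\{X,Z\}$ | | $R_ZL_X(y)=L_XR_Z(y)$ |
| $\{Y,W\}$ | $\lambda_Y\rho_Y=\mathrm{id}$ | $z=\alpha R_Y(x)+s_W$, $L_Y(z)=\alpha x+s_W$ |

*Proof.* The four products involve the sets of positions
$$\{X,Y,XY\},\quad\{Y,Z,YZ\},\quad\{XY,Z,W\},\quad\{X,YZ,W\}.$$
We claim that in each set at most one position holds an element of $B$. Since $B$ is a subquasigroup, the only alternative is that all three do.

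Suppose $X,Y,XY\in B$. Then $Z\notin B$, because $B$ is an MNQ. Now (6) gives $\lambda_{XY}=\lambda_X\lambda_Y$, contrary to (H1). The second set is symmetric.

Suppose $XY,Z,W\in B$. Then $X,Y\notin B$ by the case just treated. By (6), $v=\sigma_{XY}u$ and $\rho_Zv=\sigma_Wu$. Thus $\rho_Z\sigma_{XY}=\sigma_W$, contrary to (H1). The fourth set is symmetric, and the claim follows.

So the pattern is empty, a singleton, or one of $\{X,Z\}$, $\{Y,W\}$, $\{XY,YZ\}$. We exclude three of these ten patterns.

*Pattern $\{XY,YZ\}$.* Put $\kappa=XY$ and $\kappa'=YZ$. Then $w=\sigma_{\kappa'}\sigma_\kappa u$ and $\lambda_\kappa w=\rho_{\kappa'}u$. Hence $\rho_\kappa=\lambda_{\kappa'}$, contrary to (H2).

*Pattern $\{XY\}$.* Here $v=\sigma u$, $y=\alpha x+s$ and $\lambda w=u*(v*w)$. The last equation holds for $w=v$, and by (H3) for no other $w$. The second coordinates now give
$$z+(z-s)/\alpha=x+(y\bullet z),$$
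that is, $(y\bullet z)-y=(1+1/\alpha)(z-y)$. Admissibility forces $z=y$. Then $Z=Y$, so $W=X(YY)=XY\in K$, contrary to the pattern.

*Pattern $\{YZ\}$.* Similarly, (H3) gives $u=v$, and $z=\alpha y+s$. The second coordinates give $(x\bullet y)+z=x+\alpha x+s$, that is, $(x\bullet y)-x=-\alpha(y-x)$. Thus $X=Y$ and $W=YZ\in K$, a contradiction.

It remains to check the table. For the empty pattern, all four products follow (4), so $w=u$ by (3). If also $v=u$, the triple would be trivial, since $\bullet$ is an MNQ.

For $\{X\}$ we have $\lambda v*w=\lambda(v*w)=\lambda v*\lambda w$, so $\lambda w=w$. Since $\lambda\neq\mathrm{id}$ by (H1), we are in the dilation setting and $w=0$. The pattern $\{Z\}$ is symmetric. The other entries restate the definition of the multiplication. For example, $\{Y,W\}$ gives $w=\sigma_W\rho_Yu$ and $\lambda_Yw=\sigma_Wu$, so $\lambda_Y\rho_Y=\mathrm{id}$. ∎

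Two observations will be used in both settings.

**Excluding $\{X,Z\}$.** If $\tau=\mathrm{id}$, then $R_ZL_X(y)-L_XR_Z(y)=-s_X-s_Z/\alpha$. So this pattern does not occur if all $s_\kappa$ lie in a set $S$ with
$$S\cap(-\alpha S)=\varnothing.\tag{7}$$
If $-\alpha$ has even multiplicative order, there is such a set of size $(q-1)/2$: take alternate elements in each cycle of $s\mapsto-\alpha s$ on $F\setminus\{0\}$.

**Excluding $\{W\}$.** Suppose that $x\circ_{uv}y=x+\pi(y)$ and $y\circ_{vw}z=y+\pi'(z)$. Then $x$ cancels from the condition for $\{W\}$, which becomes
$$y+\alpha\pi(y)+\pi'(z)-z=0.\tag{8}$$
Given $c,c'\in F$, put $y_0=-(\alpha c+c')/(1+\alpha)$, and let $\theta$ interchange $y_0$ and $y_0+1$. We call $\theta$ the *repair for $(c,c')$*.

If $\pi(y)=\theta(y)+c$ and $\pi'(z)=z+c'$, then (8) has no solution. Indeed, its left side is $\alpha$ at $y=y_0$, it is $1$ at $y=y_0+1$, and it is $(1+\alpha)(y-y_0)$ elsewhere. Note that $\theta(y)-y\in\{0,\pm1\}$ for all $y$.

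## 4. Translations

Let each $\sigma_\kappa$ be a translation $u\mapsto u+d$, with $d$ in a set $D\subseteq U\setminus\{0\}$. Then $\rho_\kappa u=u+bd$ and $\lambda_\kappa u=u-ad$. Hypotheses (H1)–(H3) follow from
$$(D-D)\cap(D\cup aD\cup bD)=\varnothing,\qquad bD\cap(-aD)=\varnothing,\qquad a^2\ne1\ne b^2.\tag{9}$$
The first two conditions are automatic if $|D|=1$. The patterns of Lemma 2 simplify as follows.

* Patterns $\{X\}$ and $\{Z\}$ do not occur.
* Pattern $\{Y\}$ does not occur, because $\rho u*w-u*\lambda w=2abd\ne0$.
* Pattern $\{Y,W\}$ requires $a=b$.
* Pattern $\{W\}$ requires
$$(1-ab)(v-u)=ad,\qquad(1-ab)(w-v)=bd.\tag{10}$$
* Call $v-u$ the *difference* of the block $\circ_{uv}$. For the empty pattern, put $t=v-u\neq 0$. The blocks on the left of its equation have differences $t$ and $-bt$. Those on the right have differences $-t$ and $at$.

**Proposition 3.** *Let $q\in\mathcal Q$ and $k\in\mathcal M$. Then $mq+k\in\mathcal M$ in each of the following cases:*

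* *$m\in\{7,9,11\}$ and $k\le(q-1)/2$;*
* *$m\in\{13,19\}$ and $k\le3(q-1)/2$.*

*Proof.* The multiplicative group of $F$ has at least six elements of even order, and admissibility excludes at most four of them as values of $-\alpha$. So we can choose an admissible $\alpha$ for which $-\alpha$ has even order. Take $S$ of size $(q-1)/2$ satisfying (7). Use the following data, where $\mathbb F_9=\mathbb F_3(i)$ with $i^2=-1$.

| $m$ | $a$ | $b$ | $ab$ | $D$ |
|---|---|---|---|---|
| 7 | 3 | 5 | 1 | $\{1\}$ |
| 13 | 4 | 10 | 1 | $\{1,3,9\}$ |
| 19 | 8 | 12 | 1 | $\{1,7,11\}$ |
| 9 | $i$ | $1-i$ | $1+i$ | $\{1\}$ |
| 11 | 4 | 8 | 10 | $\{1\}$ |

For $m=13$ and $m=19$ we have $aD=bD=-D$. The set $D-D$ is $\{0,\pm2,\pm5,\pm6\}$ and $\{0,\pm4,\pm6,\pm9\}$, respectively. So (9) holds in all five cases.

Assign distinct pairs in $D\times S$ to the points of $K$. By (7), and since $a\ne b$, only the patterns $\varnothing$ and $\{W\}$ remain. We now choose the blocks.

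*Case $m\in\{7,13,19\}$.* Since $ab=1$, (10) excludes $\{W\}$. Let $C$ be the group of cube roots of unity in $U$. It contains $D$, $-a$ and $-b$, but not $-1$. Choose $g\colon U\setminus\{0\}\to\{0,1\}$ that is constant on cosets of $C$, vanishes on $C$, and satisfies $g(-t)=1-g(t)$. Put
$$x\circ_{u,u+t}y=x+y+g(t).$$
Then (5) holds. The two sides of the equation for the empty pattern differ by
$$g(t)+g(-bt)-g(-t)-g(at)=2g(t)-2g(-t)=\pm2\ne0.$$

*Case $m\in\{9,11\}$.* Let $g$ be $0$ on squares and $1$ on nonsquares, and fix $\gamma\in F\setminus\{0,\pm1\}$. By (10), pattern $\{W\}$ requires $(v-u,w-v)=(t_0,t_1)$. This pair is $(-1,1+i)$ for $m=9$ and $(2,4)$ for $m=11$. Put
$$x\circ_{u,u+t}y=x+\theta_t(y)+\gamma g(t),$$
where $\theta_{t_0}$ is the repair for $(\gamma g(t_0),\gamma g(t_1))$ and every other $\theta_t$ is the identity. Since $t_0\notin\{1,t_1\}$, condition (5) holds and $\{W\}$ is excluded.

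The integer $g(t)+g(-bt)-g(-t)-g(at)$ is odd, because $ab$ is a nonsquare. So it equals $\pm1$. The four differences $t,-bt,-t,at$ are distinct, so at most one of them is $t_0$. Hence the two sides of the equation for the empty pattern differ by an element of $\pm\gamma+\{0,\pm1\}$, which is nonzero. ∎

**Proposition 4.** *The orders $46$, $66$ and $86$ lie in $\mathcal M$.*

*Proof.* Take $m=5$, $a=b=3$, $D=\{1\}$, $k=1$ and $q\in\{9,13,17\}$. Then (9) holds, and by (1) we may take $\alpha=1$. Use the following data.

| $q$ | $\tau$ | $s$ | $\gamma$ | $(h_0,\dots,h_4)$ |
|---|---|---|---|---|
| 9 | identity | 1 | $1-i$ | $(1,i,1,i,1+i)$ |
| 13, 17 | interchanges $0$ and $-1$ | 3 | 6 | $(1,3,1,3,4)$ |

For every $u\in\mathbb F_5$ we have $h_u/h_{u-1}\notin\{\pm1,\pm2,\pm\frac12\}$. Put $E_u=\{0,\pm h_u\}$. Let $\pi_u$ interchange $y$ and $y+h_u$ for each of the three $y$ with $2y\in E_{u-1}$. The condition on the ratios shows that these transpositions are disjoint, and that $h_u+E_{u-1}$ is disjoint from $E_{u-1}$. Consequently,
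$$y+\pi_u(y)\notin E_{u-1}\quad\text{and}\quad\pi_u(y)-y\in E_u\qquad\text{for all }y\in F.\tag{11}$$
For $t=1,2,3,4$, respectively, define $x\circ_{u,u+t}y$ to be
$$\tau(x+y),\qquad x+y+\gamma,\qquad x+y,\qquad x+\pi_u(y).$$

*Pattern $\varnothing$.* The four blocks have differences $t,2t,-t,3t$, so each nonzero difference occurs once. For $q=13,17$, the two sides differ by $\pm6$ plus an integer of absolute value at most 5. For $q=9$, they differ by $\pm(1-i)$ plus an element of some $E_u$. In both cases the difference is nonzero.

*Pattern $\{W\}$.* By (10), $v=u-1$ and $w=v-1$. So (8) has no solution, by (11).

*Pattern $\{X,Z\}$.* For $q=9$, the set $S=\{1\}$ satisfies (7). For $q=13,17$, the equation reduces to $\tau(2y+3)-\tau(2y-3)=3$. But its left side lies in $\{4,\dots,8\}$.

*Pattern $\{Y,W\}$.* We must show that $L(R(x)+s)\ne x+s$ for all $x$. For $q=9$ the left side equals $x$.

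For $q=13,17$, put $\xi=2x+3$ and $\eta=2\tau(\xi)+3$. Equality would mean $2\tau(\eta)=\xi+3$. If $\tau$ fixes both $\xi$ and $\eta$, this gives $\xi=-1$, which $\tau$ does not fix. Otherwise $\xi$ is one of $-1,\,0,\,-2,\,-\frac32$. The equation then reads $6=2$, $2=3$, $0=1$ or $-2=\frac32$, respectively. All four are false in $F$. ∎

**Proposition 5.** *The order $90$ lies in $\mathcal M$.*

*Proof.* Let $U'=\mathbb F_9\cup\{\infty\}$ be the prolongation of $(\mathbb F_9,*)$, with $a=i$, along the cells $(u,u+1)$. This idempotent quasigroup is our construction with $K=\{\infty\}$ and with $F$ replaced by a single point.

The arguments above that use only first coordinates still apply. They exclude the patterns $\{Y\}$, $\{Y,W\}$ and $\{XY,YZ\}$. For $\{XY\}$ they force $Z=Y$, which is impossible as before. Thus every nontrivial associative triple $(u,v,w)$ of $U'$ has $v\ne\infty$ and $uv\ne\infty$.

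Now let $(F,\bullet)$ be a quadratic MNQ of order 9, and let $j\colon U'\to F$ be injective on $U'\setminus\{\infty\}$. As in [3, Theorem 2.3], define a quasigroup on $U'\times F$ by
$$(u,x)(u,y)=(u,x\bullet y),\qquad (u,x)(v,y)=(uv,\,x+y+j(u))\quad(u\ne v).$$
A nontrivial associative triple would project to a nontrivial associative triple $(u,v,w)$ of $U'$. In an idempotent quasigroup, such a triple has $u\neq v$, $v\ne w$, $uv\ne w$ and $u\ne vw$ [3, Lemma 2.2]. The second coordinates therefore give $j(uv)=j(v)$. Hence $uv=v$, so $u=v$, a contradiction. ∎

## 5. Dilations

In this setting $k$ itself need not lie in $\mathcal M$.

**Proposition 6.** *Let $m\in\{7,11\}$ and $q\in\{13,17,19,23,25,29\}$. If $1\le k\le(q-3)/2$ and $q+k\in\mathcal M$, then $mq+k\in\mathcal M$.*

*Proof.* By (2) we may take $\alpha=-\frac12$. Then
$$R_\kappa(x)=x/2+s_\kappa,\qquad L_\kappa(y)=2s_\kappa-y.$$
The element $-\alpha=\frac12$ has even order unless $q=23$. For $q=23$ it has order 11, and we can take five pairwise nonconsecutive elements from each of its two cycles. So in every case we can choose $k$ distinct elements $s_\kappa$ in a set satisfying (7).

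For every $\kappa\in K$ let $\sigma_\kappa=\beta:=-a/(1+b)$. Then $\rho_\kappa=-\beta$ and $\lambda_\kappa=-1$. Use the following data.

| $m$ | $a$ | $b$ | $\beta$ | $\Lambda$ | $P$ | $\Sigma$ | $(a^2,b^2)$ | $(r_0,r_1)$ |
|---|---|---|---|---|---|---|---|---|
| 7 | 6 | 2 | 5 | $\{2,6\}$ | $\{6,2\}$ | $\{4,5\}$ | $(1,4)$ | $(3,6)$ |
| 11 | 3 | 9 | 3 | $\{9,10\}$ | $\{3,8\}$ | $\{7,3\}$ | $(9,4)$ | $(8,2)$ |

Hypotheses (H1)–(H3) can be checked directly from the table. The last column records the unique solution $v=r_0u$, $w=r_1v$ of the equations $w=\beta(u*v)$ and $v*w=\beta u$.

**The blocks.** Let $\gamma=3$ if $q$ is prime, and take $\gamma\notin\mathbb F_5$ if $q=25$. Let $T_+$ be the transposition of $F$ interchanging $0$ and $1$, and let $T_-$ interchange $0$ and $-1$. We make the following choices.

* Choose $f\colon V\to\{0,1,2\}$ with $f(-u)=f(u)$ and $f(bu)\ne f(u)$. This is a proper colouring of the cycle, of length 3 or 5, that $b$ induces on $V/\{\pm1\}$.
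* For $u\in V$, let $\psi_u=\mathrm{id}$ if $u$ is a square, and $\psi_u=T_+$ otherwise. Since $-1$ is a nonsquare in $U$, we have $\{\psi_u,\psi_{-u}\}=\{\mathrm{id},T_+\}$.
* For $m=7$, let $\varphi_v=\mathrm{id},T_+,T_-$ when $v=\pm1,\pm2,\pm3$, respectively. For $m=11$, let $\varphi_v=\psi_v$. In both cases $\varphi_{av}=\varphi_v$ and $\varphi_{-\beta v}\ne\varphi_v$.
* For $m=7$, let $g(3)=g(4)=g(6)=1$. For $m=11$, let $g(4)=g(5)=g(6)=1$ and $g(7)=2$. Let $g$ vanish elsewhere on $U\setminus\{0,1\}$.
* Let $\theta_{r_0}$ be the repair for $(\gamma g(r_0),\gamma g(r_1))$, and let every other $\theta_r$ be the identity.

For $u,v\in V$ and $r\in U\setminus\{0,1\}$, define
$$\begin{aligned}
x\circ_{0v}y&=\varphi_v(x)+y,\\
x\circ_{u0}y&=x+\psi_u(y+\gamma f(u)),\\
x\circ_{u,ru}y&=x+\theta_r(y)+\gamma g(r).
\end{aligned}$$
Condition (5) holds, because $g(\beta)=0$ and $\beta\ne r_0$.

Pattern $\{X,Z\}$ is excluded by (7), and $\{W\}$ is excluded by the repair. Pattern $\{Y,W\}$ is excluded because $\lambda_Y\rho_Y=\beta\ne1$. Four patterns remain.

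**Pattern $\{X\}$.** With $\xi=z+\gamma f(v)$, the equation is $\psi_{-v}(\xi)=-\psi_v(\xi)$. This says $\xi+T_+(\xi)=0$, which has no solution.

**Pattern $\{Z\}$.** The equation is $\varphi_v(x)=2\varphi_{-\beta v}(x)$. If $x\notin\{0,\pm1\}$, it reads $x=2x$, which is false. Otherwise $\varphi_v(x)$ and $\varphi_{-\beta v}(x)$ both lie in $\{0,\pm1\}$. As the characteristic is at least 5, both must be $0$. But distinct members of $\{\mathrm{id},T_+,T_-\}$ vanish at distinct points.

**Pattern $\{Y\}$.** The equation $\rho u*w=u*\lambda w$ gives $2bw=a(1+\beta)u$. Since $1+\beta=2b/(1+b)$, we obtain $w=-\beta u=\rho u$. Put $\xi=R(x)=x/2+s$. Then
$$(XY)Z=(w,\ \xi\bullet z),\qquad YZ=(\beta u,\ 2s-z).$$
As $W\notin K$, the second coordinate of $X(YZ)$ is $x+2s-z=2\xi-z$. So $(\xi\bullet z)-\xi=-(z-\xi)$. Since $1+1/\alpha=-1$, admissibility forces $z=\xi$. But then $2s-z=\alpha x+s$, so $X(YZ)\in K$. This contradicts the pattern.

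**Pattern $\varnothing$.** Give each block $\circ_{uv}$ with $u\neq v$ the *ratio* $v/u\in U\cup\{\infty\}$. Each block has the form
$$x+y+\gamma\cdot(\text{weight})+(\text{error}).$$
The weight is $0$ for ratio $\infty$, it is $f(u)$ for ratio $0$, and it is $g(r)$ for any other ratio $r$. The error lies in $\{0,\pm1\}$, and it vanishes unless the ratio is $0$, $\infty$ or $r_0$. So the two sides of the equation differ by $\gamma\Delta+\varepsilon$, where the integers $\Delta$ and $\varepsilon$ are the signed sums of the weights and errors.

If $u=0$, the terms $\varphi_v(x)$ and $\varphi_{av}(x)$ cancel. Then $\Delta=f(bv)-f(v)\in\{\pm1,\pm2\}$ and $|\varepsilon|\le2$.

If $u\ne0$, put $r=v/u$. The blocks on the left have ratios $r$ and $1/(a+br)$. Those on the right have ratios $1/r$ and $ar+b$. Writing $f=f(u)$, we obtain the following values.

For $m=7$:

| $r$ | 0 | 2 | 3 | 4 | 5 | 6 |
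|---|---|---|---|---|---|---|
| $1/(a+br)$ | 6 | 5 | 3 | $\infty$ | 4 | 2 |
| $1/r$ | $\infty$ | 4 | 5 | 2 | 3 | 6 |
| $ar+b$ | 2 | 0 | 6 | 5 | 4 | 3 |
| $\Delta$ | $f+1$ | $-f-1$ | 1 | 1 | $-1$ | $-1$ |

For $m=11$:

| $r$ | 0 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $1/(a+br)$ | 4 | 10 | 7 | 2 | 3 | 6 | $\infty$ | 5 | 8 | 9 |
| $1/r$ | $\infty$ | 6 | 4 | 3 | 9 | 2 | 8 | 7 | 5 | 10 |
| $ar+b$ | 9 | 4 | 7 | 10 | 2 | 5 | 8 | 0 | 3 | 6 |
| $\Delta$ | $f+1$ | $-2$ | $-1$ | 1 | 1 | 1 | 2 | $-f-1$ | $-1$ | $-1$ |

In every case $1\le|\Delta|\le3$. Also $|\varepsilon|\le2$, except when $(m,r)=(11,7)$, where $\Delta=2$ and $|\varepsilon|\le3$. If $q$ is prime, then $1\le|3\Delta+\varepsilon|\le11<q$. If $q=25$, then $\gamma\Delta+\varepsilon\notin\mathbb F_5$. So the two sides are never equal. ∎

## 6. Proof of Theorem 1

Let $n$ be an order claimed in Theorem 1 that Theorem A does not supply. Then $n\equiv2\pmod4$, and $n$ is $66$, $90$, or a member of one of the two families in Theorem A.

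Theorem A shows that $\mathcal M$ contains $9$, $13$ and every odd $k\ge17$ other than possibly $77$. For $q\in\mathcal Q$ put
$$J_q=\bigl[\,13q+17,\ 13q+\tfrac32(q-1)\,\bigr].$$
By Proposition 3 with $m=13$, every even integer in $J_q$, other than possibly $13q+77$, lies in $\mathcal M$.

**The range $n>2188$.** Let $q$ be the largest prime with $13q+79\le n$. Then $q\ge157$. By [6], the next prime $q'$ satisfies $13q'\le14q-1$. Since $n<13q'+79$, the odd integer $k=n-13q$ satisfies
$$79\le k\le q+77\le\tfrac32(q-1).$$
So $n\in\mathcal M$ by Proposition 3.

**The range $888\le n\le2188$.** This range is covered by the following intervals.

| $q$ | $J_q$ | $q$ | $J_q$ |
|---|---|---|---|
| 67 | [888, 970] | 101 | [1330, 1463] |
| 71 | [940, 1028] | 107 | [1408, 1550] |
| 73 | [966, 1057] | 113 | [1486, 1637] |
| 79 | [1044, 1144] | 121 | [1590, 1753] |
| 83 | [1096, 1202] | 127 | [1668, 1840] |
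| 89 | [1174, 1289] | 139 | [1824, 2014] |
| 97 | [1278, 1405] | 151 | [1980, 2188] |

The omitted values $13q+77$ that are congruent to $2$ modulo $4$ are $1026$, $1234$, $1338$, $1390$, $1546$ and $1650$. Of these, $1026$, $1338$, $1390$ and $1546$ are supplied by $J_{71}$, $J_{101}$, $J_{97}$ and $J_{107}$, respectively. Theorem A supplies $1650$, and Proposition 3 supplies $1234=9\cdot137+1$.

**The range $n<888$.** The intervals $J_q$ with $q\in\mathcal Q$ and $17\le q\le61$ supply the even integers in
$$\begin{gathered}[238,244],\ [264,274],\ [316,332],\ [342,360],\ [368,390],\\ [394,448],\ [498,534],\ [550,622],\ [628,764],\ [784,882].\end{gathered}$$
The one exception is $870$, which Theorem A supplies. Propositions 4 and 5 supply $46$, $66$, $86$ and $90$. Every other required order appears below in the form $mq+k$.

Proposition 3 gives the following orders.

| $m$ | $n$, followed by $(q,k)$ |
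|---|---|
| 7 | 134 (19,1); 142 (19,9); 202 (27,13); 218 (31,1); 226 (31,9); 302 (43,1); 314 (43,13); 478 (67,9); 766 (107,17); 778 (107,29); 782 (107,33) |
| 9 | 82 (9,1); 154 (17,1); 262 (29,1); 886 (97,13) |
| 11 | 254 (23,1); 298 (27,1) |
| 13 | 118 (9,1); 178 (13,9); 182 (13,13); 334 (25,9); 338 (25,13); 482 (37,1); 494 (37,13); 542 (41,9) |
| 19 | 362 (19,1); 454 (23,17); 458 (23,21); 466 (23,29); 538 (27,25) |

Proposition 6 gives the rest.

| $m$ | $n$, followed by $(q,k)$ |
|---|---|
| 7 | 94 (13,3); 122 (17,3); 166 (23,5); 206 (29,3) |
| 11 | 146 (13,3); 194 (17,7); 214 (19,5); 278 (25,3); 286 (25,11) |

In the last table $q+k\in\{16,20,24,28,32,36\}$, and these orders lie in $\mathcal M$ by Theorem A. This completes the proof. ∎
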